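# A short proof that the quantum shuffle product is a morphism of complexes, with application to the Hochschild-Serre identity.

Claude

*Autonomous unpublished manuscript*

**Abstract:**

C. Ospel proved that the quantum shuffle product of a $\sigma$-commutative algebra carries a braided differential to the Hochschild differential. We show that this follows formally from the fact that the braided differential has square zero. Once a new unit is adjoined to the algebra, the recursion which sorts shuffles by their first letter becomes the classical recursion which builds a morphism of complexes from a contracting homotopy. The additive and multiplicative Hochschild-Serre identities for Hopf algebras follow.

## Introduction

The compatibility of shuffles with differentials goes back to S. Eilenberg and S. Mac Lane [7] and, for a group with a normal subgroup, to G. Hochschild and J.-P. Serre [10]. C. Ospel [14] united the two results for algebras which are commutative up to an operator $\sigma$, a class studied earlier by J. Baez [1]. His main theorem [14, Corollary 2.1, and dually Theorem 2.2] says that the quantum shuffle product $\varphi_\sigma$ of M. Rosso [15] is then a morphism of complexes.

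His proof starts from the Eilenberg-Mac Lane theorem. It maps a cartesian product of bar resolutions to the bar resolution of a twisted algebra $A\otimes_\sigma A$, checks several bimodule structures, and finally factorizes $\varphi_\sigma$ through the resulting map. Twisted shuffle maps also appear in the work of J.A. and J.J. Guccione [8]. The recent treatments by A. Shepler and S. Witherspoon [16] and, for matched pairs, by A. Mundey and A. Sims [13] again pass through the cartesian product. For the ordinary flip there are two other classical arguments. One cancels shuffles in pairs, and the other uses the coalgebra structure of the bar construction (see [11, Proposition 12]).

The proof below uses none of these tools and never computes a face of a shuffle. The hypotheses on $\sigma$ serve only to show that the braided differential $\partial$ has square zero, which is needed anyway to state the theorem. The definition of $\varphi_\sigma$ then reads $F=sF\partial$, where $s$ is a contracting homotopy, and a one-line induction concludes. The complete argument is Section 1. It holds over any commutative ring, and $\sigma$ need not be invertible, respect the unit, or satisfy the braid equation.

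The recursion $F=sF\partial$ is classical: see H. Cartan and S. Eilenberg [5, Chapter XI] and S. Mac Lane [12, Chapter IX]. G. Brumfiel and J. Morgan [2] derive the ordinary shuffle map from it. J.A. and J.J. Guccione [9, §1.2] use it to define comparison maps for Hopf crossed products. These are the closest antecedents of our method. What we add is that $\varphi_\sigma$ itself, unnormalized, obeys this recursion over the given algebra with a unit adjoined.

Section 2 deduces the normalized statements and the Hochschild-Serre identity, and recovers Ospel's factorization as a corollary. Section 3 obtains the multiplicative identity from the additive one over $\mathbb Z$, by the standard device of regarding a cocommutative Hopf algebra as a group-valued functor.

**Notations:** $\mathbb K$ is a commutative ring. Algebras are associative and unital, with product $\mu$, and subalgebras contain the unit. We put $T(V)=\bigoplus_{n\ge0}V^{\otimes n}$.

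The operator $\sigma_i$ is $\sigma$ applied to the factors $i$ and $i+1$ of a tensor product.

For $n=p+q$, $S_{p,n}$ is the set of permutations $w$ which are increasing on $\{1,\dots,p\}$ and on $\{p+1,\dots,n\}$. The sign of $w$ is $(-1)^{|w|}$.

## 1 The quantum shuffle product and the contracting homotopy.

Let $C$ be an algebra, $A$ and $B$ two subalgebras, and $\sigma:A\otimes B\to B\otimes A$ a linear map such that

$$\sigma(\mu\otimes \mathrm{Id})=(\mathrm{Id}\otimes\mu)\sigma_1\sigma_2,\qquad \sigma(\mathrm{Id}\otimes\mu)=(\mu\otimes \mathrm{Id})\sigma_2\sigma_1, \tag{1}$$

$$\mu\sigma=\mu. \tag{2}$$

Ospel's theorem concerns the case $A=B=C$, where these are his conditions (2) and (4). Allowing subalgebras changes nothing in the proof.

### 1.1 The first letter of a shuffle.

Let $\underline a=a^1\otimes\dots\otimes a^p\in A^{\otimes p}$ and $\underline b=b^1\otimes\dots\otimes b^q\in B^{\otimes q}$. We write $\sigma(a\otimes b)=\sum b_\sigma\otimes a_\sigma$, and likewise when a letter crosses a word:

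$$\sigma_1\cdots\sigma_p(\underline a\otimes b)=\sum b_\sigma\otimes\underline a_\sigma,\qquad \sigma_q\cdots\sigma_1(a\otimes\underline b)=\sum\underline b_\sigma\otimes a_\sigma .$$

For $w\in S_{p,n}$, the operator $T_\sigma(w)$ moves $b^1$ leftwards to the place $w(p+1)$, then $b^2$ to the place $w(p+2)$, and so on:

$$T_\sigma(w)=t_q\cdots t_1,\qquad t_j=\sigma_{w(p+j)}\cdots\sigma_{p+j-1},$$

with $t_j=\mathrm{Id}$ if $w(p+j)=p+j$. This is the lift of a reduced word of $w$. (A shuffle never inverts three letters pairwise, so its reduced words differ only by commutations and all have the same lift.)

The quantum shuffle product $\varphi_\sigma:T(A)\otimes T(B)\to T(C)$ is

$$\varphi_\sigma(\underline a\otimes\underline b)=\sum_{w\in S_{p,n}}(-1)^{|w|}\,T_\sigma(w)(\underline a\otimes\underline b).$$

If $n\geq1$, then in each shuffle either $a^1$ stays in the first place, or $b^1$ reaches it by $p$ crossings. In both cases the remaining letters undergo an arbitrary shuffle. Hence

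$$\varphi_\sigma(\underline a\otimes\underline b)=a^1\otimes\varphi_\sigma(a^2\otimes\dots\otimes a^p\otimes\underline b)+(-1)^p\sum b^1_\sigma\otimes\varphi_\sigma(\underline a_\sigma\otimes b^2\otimes\dots\otimes b^q). \tag{3}$$

The first term is omitted if $p=0$, and the second if $q=0$.

### 1.2 The braided differential.

Let $E=\mathbb Ke\oplus C$ be the algebra obtained from $C$ by adjoining a **new** unit $e$. Put

$$L_p=E\otimes A^{\otimes p},\qquad R_q=B^{\otimes q}\otimes E,\qquad P_{p,q}=L_p\otimes R_q,\qquad P_n=\bigoplus_{p+q=n}P_{p,q}.$$

Starting from the product of $E=L_0=R_0$, let $B$ operate on the right of $L_p$, and $A$ on the left of $R_q$, by

$$(x\otimes a)\cdot b=\sum x\cdot b_\sigma\otimes a_\sigma,\qquad a\cdot(b\otimes y)=\sum b_\sigma\otimes a_\sigma\cdot y. \tag{4}$$

By (1) and induction, both actions are associative. So $P$ carries two bar differentials, each of square zero:

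- $d'=\sum_{i=0}^p(-1)^id'_i$ on $E\otimes A^{\otimes p}\otimes R_q$. For $i<p$ the face $d'_i$ multiplies two adjacent factors of $L_p$, and $d'_p$ lets $a^p$ act on $R_q$.
- $d''=\sum_{j=0}^q(-1)^jd''_j$ on $L_p\otimes B^{\otimes q}\otimes E$. The face $d''_0$ lets $b^1$ act on $L_p$, and for $j>0$ the face $d''_j$ multiplies two adjacent factors of $R_q$.

Faces are numbered from left to right, and we set $d'=0$ for $p=0$ and $d''=0$ for $q=0$. All faces are morphisms of $E$-bimodules for multiplication on the two outer factors.

**Lemma 1.1** *The map $\partial$, equal to $d'+(-1)^pd''$ on $P_{p,q}$, satisfies $\partial^2=0$.*

**Proof:** It is enough to show $d'_id''_j=d''_jd'_i$ for $p,q\ge1$.

If $i<p$ and $j>0$, the two faces involve disjoint factors.

If $i=p$ and $j>0$, the claim is that multiplying two adjacent factors of $R_q$ commutes with the action of $A$. By (4) it suffices to treat the first two factors. There the claim is the second identity of (1) if $q\geq2$, and it is (2) if $q=1$.

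The case $i<p$, $j=0$ is the mirror image, and uses the first identity of (1) and (2).

If $i=p$ and $j=0$, both composites send $(x\otimes a)\otimes(b\otimes y)$ to $\sum x\cdot b_\sigma\otimes a_\sigma\cdot y$. $\square$

Write $c[\underline a;\underline b]c'$ for $c\otimes\underline a\otimes\underline b\otimes c'$, and omit coefficients equal to $e$. Then

$$\begin{aligned}
\partial[\underline a;\underline b]={}&a^1[a^2|\cdots|a^p;\underline b]+\sum_{i=1}^{p-1}(-1)^i[\cdots|a^ia^{i+1}|\cdots;\underline b]+(-1)^p\sum[a^1|\cdots|a^{p-1};\underline b_\sigma]a^p_\sigma\\
&+(-1)^p\sum b^1_\sigma[\underline a_\sigma;b^2|\cdots|b^q]+\sum_{j=1}^{q-1}(-1)^{p+j}[\underline a;\cdots|b^jb^{j+1}|\cdots]+(-1)^{p+q}[\underline a;b^1|\cdots|b^{q-1}]b^q .
\end{aligned}\tag{5}$$

A $C$-bimodule $M$ is an $E$-bimodule, with $e$ acting as the identity. Apply to $P$ the functors

$$M\otimes_{E\otimes E^{op}}-\qquad\text{and}\qquad \mathrm{Hom}_{E\otimes E^{op}}(-,M). \tag{6}$$

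This gives differentials, both denoted by $\rho$, on $M\otimes T(A)\otimes T(B)$ and on $\mathrm{Hom}_{\mathbb K}(T(A)\otimes T(B),M)$. A term $c[u]c'$ of (5) contributes $c'mc\otimes u$ to $\rho(m\otimes\underline a\otimes\underline b)$, and $cf(u)c'$ to $\rho(f)(\underline a\otimes\underline b)$. These are, term by term, the braided differentials of [14].

### 1.3 The main theorem.

**Theorem 1.1** *Assume (1) and (2), and let $M$ be a $C$-bimodule.*

*i) The map $\mathrm{Id}_M\otimes\varphi_\sigma$ is a morphism of complexes from $(M\otimes T(A)\otimes T(B),\rho)$ to the Hochschild chain complex $M\otimes T(C)$.*

*ii) The map $f\mapsto f\circ\varphi_\sigma$ is a morphism of complexes from the Hochschild cochain complex $\mathrm{Hom}_{\mathbb K}(T(C),M)$ to $(\mathrm{Hom}_{\mathbb K}(T(A)\otimes T(B),M),\rho)$.*

**Proof:** Let $\beta_n=E\otimes C^{\otimes n}\otimes E$, with the bar differential $d=\sum_{i=0}^n(-1)^id_i$. The functors (6) turn $\beta$ into the two Hochschild complexes. So it suffices to prove $dF=F\partial$ for the morphism of $E$-bimodules

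$$F=\mathrm{Id}_E\otimes\varphi_\sigma\otimes \mathrm{Id}_E:P\to\beta .$$

Define $s:\beta_n\to\beta_{n+1}$ by

$$s(e\otimes y)=0,\qquad s(c\otimes y)=e\otimes c\otimes y\qquad(c\in C,\ y\in C^{\otimes n}\otimes E).$$

For $n\ge1$ we have $sd(e\otimes y)=e\otimes y$, since only $d_0$ removes the initial $e$. We also have $ds(c\otimes y)=c\otimes y-sd(c\otimes y)$, since every face of $c\otimes y$ begins with an element of $C$. Thus $ds+sd=\mathrm{Id}$ in positive degrees.

Let $x=[\underline a;\underline b]$ have degree $n\ge1$. The map $sF$ kills every term of (5) whose left coefficient is $e$. Only the first and the fourth terms remain, and they give the two terms of (3). Therefore

$$Fx=sF\partial x .$$

The elements $x$ generate the bimodule $P_n$, and we prove $dFx=F\partial x$ by induction on $n$. If $n=1$, then $x$ is a single letter $c$ and both sides are $c\otimes e-e\otimes c$. If $n\ge2$, the induction hypothesis and Lemma 1.1 give

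$$dFx=dsF\partial x=F\partial x-s\,dF\,\partial x=F\partial x-sF\partial^2x=F\partial x.\qquad\square$$

**Remark:** For $A=B=C$, statement i) is [14, Corollary 2.1]. Statement ii) is [14, Theorem 2.2], once a cochain is written as $\underline b\mapsto(\underline a\mapsto f(\underline a\otimes\underline b))$.

## 2 Homological consequences.

The other additive results of [14] involve the unit. In this section we assume in addition that

$$\sigma(a\otimes1)=1\otimes a,\qquad\sigma(1\otimes b)=b\otimes1. \tag{7}$$

### 2.1 Normalized complexes.

Call a word degenerate if one of its letters is $1$. Normalized chains are taken modulo degenerate words, and normalized cochains vanish on them.

**Corollary 2.1** *Under (1), (2) and (7), both statements of Theorem 1.1 hold for the normalized complexes.*

**Proof:** By (7), a letter $1$ remains $1$ through every crossing. So $\varphi_\sigma$ sends a degenerate word to a sum of degenerate words.

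If $a^i=1$, the contributions of $d'_{i-1}$ and $d'_i$ to $\rho$ cancel, by (7) and because $1$ acts as the identity on $M$. All the other terms are degenerate. The same holds for $b^j=1$, with $d''_{j-1}$ and $d''_j$. $\square$

### 2.2 The Hochschild-Serre identity for Hopf algebras.

Let $H$ be a Hopf algebra. Its adjoint action and its Woronowicz braiding are

$$\mathrm{ad}_b(a)=\sum S(b_{(1)})\,a\,b_{(2)},\qquad \sigma(a\otimes b)=\sum b_{(1)}\otimes \mathrm{ad}_{b_{(2)}}(a).$$

**Corollary 2.2** *Let $A$ be a subalgebra of $H$ stable under the adjoint action, and $M$ an $H$-bimodule. Then $f\mapsto f\circ\varphi_\sigma$ is a morphism of complexes from the Hochschild cochains of $H$ to $(\mathrm{Hom}_{\mathbb K}(T(A)\otimes T(H),M),\rho)$. It restricts to normalized cochains.*

**Proof:** Take $B=C=H$. The identities (1) follow from

$$\mathrm{ad}_b(aa')=\sum \mathrm{ad}_{b_{(1)}}(a)\,\mathrm{ad}_{b_{(2)}}(a'),\qquad \mathrm{ad}_{bb'}=\mathrm{ad}_{b'}\circ\mathrm{ad}_b .$$

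The identities (2) and (7) follow from the antipode axiom. Apply Theorem 1.1 and Corollary 2.1. $\square$

This contains [14, Corollary 2.3], without invertibility of the antipode. For a group algebra we have $\sigma(g\otimes h)=h\otimes h^{-1}gh$, and we recover the identity of [10].

### 2.3 The twisted shuffle map and the factorization.

Let $A$ be an algebra and $\sigma$ an automorphism of $A\otimes A$ satisfying (1) and (7), but not necessarily (2).

If a map $\tau$ satisfies (1) and (7), then $(\mu\otimes\mu)\tau_2$ is an associative product on $A\otimes A$ with unit $1\otimes1$ [4]. The map $\tau=\sigma^{-1}$ does so, and the resulting algebra is denoted by $A\otimes_\sigma A$.

We recall the map $\Theta:T(A)\otimes T(A)\to T(A\otimes_\sigma A)$ of [14]. For $w\in S_{p,n}$, let $\underline a^w\in A^{\otimes n}$ have $a^i$ in the place $w(i)$ and $1$ elsewhere. Let $\underline b^w\in A^{\otimes n}$ have $b^j$ in the place $w(p+j)$ and $1$ elsewhere. Then

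$$\Theta(\underline a\otimes\underline b)=\sum_{w\in S_{p,n}}(-1)^{|w|}\,\psi(\underline a^w\otimes\underline b^w),\qquad\psi=\sigma_{2n-2}\cdots(\sigma_4\cdots\sigma_{n+1})(\sigma_2\cdots\sigma_n).$$

**Corollary 2.3** ([14, Theorems 1.2 and 1.3]) *For every $A\otimes_\sigma A$-bimodule $M$, the map $\mathrm{Id}_M\otimes\Theta$ is a morphism of complexes from $(M\otimes T(A)\otimes T(A),\rho)$ to the Hochschild complex of $A\otimes_\sigma A$. In degree $n$, the quantum shuffle product of $A$ equals $\mu^{\otimes n}\circ\Theta$.*

**Proof:** Take $C=A\otimes_\sigma A$, with the subalgebras $A\otimes1$ and $1\otimes A$. Condition (2) holds in $C$, because

$$\sum(1\otimes b_\sigma)(a_\sigma\otimes1)=\sigma^{-1}\sigma(a\otimes b)=(a\otimes1)(1\otimes b).$$

For $k=1,2,\dots$ in turn, $\psi$ moves the $k$-th letter of the second word across the letters $n,\dots,k+1$ of the first. By (7), every crossing which involves an inserted $1$ is a flip. The other crossings move $b^j$, for $j=1,\dots,q$ in turn, across the $a^i$ with $w(i)>w(p+j)$.

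So $\psi(\underline a^w\otimes\underline b^w)$ is $T_\sigma(w)(\underline a\otimes\underline b)$, with each letter $a$ of the first word written $a\otimes1$ and each letter $b$ of the second written $1\otimes b$. Thus $\Theta$ is the map of Theorem 1.1 for this choice of $C$, which proves the first assertion. Applying $\mu^{\otimes n}$ erases the inserted units, which proves the second. $\square$

## 3 The multiplicative identity as a case of the additive one.

Since Section 1 applies to $\mathbb K=\mathbb Z$, the multiplicative identity needs no multiplicative shuffle theorem.

### 3.1 Statement and proof.

Let $H$ be a cocommutative Hopf algebra with its Woronowicz braiding. Let $M$ be a commutative $H$-bimodule algebra, so that the product and the unit of $M$ are morphisms of bimodules. For a cocommutative coalgebra $D$, let $\mathrm{Reg}(D,M)$ be M. Sweedler's abelian group [17] of convolution-invertible maps $D\to M$.

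Take $A=B=C=H$. The Hochschild coboundary $\delta$, the coboundary $\rho$ and the map $f\mapsto f\circ\varphi_\sigma$ are signed sums. Each summand is a composite of the following operations on cochains:

$$f\mapsto f\circ(\mathrm{Id}\otimes\mu\otimes\mathrm{Id}),\quad f\mapsto f\circ\sigma_i,\quad f\mapsto\big(h\otimes u\mapsto h\cdot f(u)\big),\quad f\mapsto\big(u\otimes h\mapsto f(u)\cdot h\big). \tag{8}$$

These are morphisms of convolution algebras, because $M$ is a bimodule algebra and $\mu$ and $\sigma$ are morphisms of coalgebras (for $\sigma$, by cocommutativity).

Replacing sums by convolution products and signs by exponents therefore defines homomorphisms $\widetilde\delta$, $\widetilde\rho$ and $\widetilde{\varphi_\sigma}$ between the groups $\mathrm{Reg}$. They are those of [14, §3.2].

A cochain $f$ is here called normalized if $f(u)=\varepsilon(u)1_M$ for every degenerate word $u$.

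**Theorem 3.1** ([14, Theorem 3.2 and Corollary 3.1]) *The map $\widetilde\rho$ is a differential, and*

$$\widetilde{\varphi_\sigma}:\Big(\bigoplus_n\mathrm{Reg}(H^{\otimes n},M),\widetilde\delta\Big)\longrightarrow\Big(\bigoplus_{p,q}\mathrm{Reg}(H^{\otimes p}\otimes H^{\otimes q},M),\widetilde\rho\Big)$$

*is a morphism of complexes. The same holds for normalized cochains.*

**Proof:** Fix a cocommutative coalgebra $D$. The coalgebra morphisms $D\to H$ form a group $G$ under convolution, with $g^{-1}=S\circ g$. The abelian group $N=\mathrm{Reg}(D,M)$ is a $\mathbb Z[G]$-bimodule for

$$(g\cdot\nu)(x)=\sum g(x_{(1)})\cdot\nu(x_{(2)}),\qquad(\nu\cdot g)(x)=\sum\nu(x_{(1)})\cdot g(x_{(2)}).$$

For $g_1,\dots,g_n\in G$, let $\langle g_1,\dots,g_n\rangle:D\to H^{\otimes n}$ be the coalgebra morphism $x\mapsto\sum g_1(x_{(1)})\otimes\dots\otimes g_n(x_{(n)})$. To $f\in\mathrm{Reg}(H^{\otimes n},M)$ attach the group cochain

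$$\widehat f:G^n\to N,\qquad\widehat f(g_1,\dots,g_n)=f\circ\langle g_1,\dots,g_n\rangle .$$

The map $f\mapsto\widehat f$ is a group homomorphism, and it carries the operations (8) to the same operations for $\mathbb Z[G]$ and $N$. For the last two, this is the definition of the actions on $N$. For the first two, it follows from

$$\mu\circ\langle g,h\rangle=gh,\qquad\sigma\circ\langle g,h\rangle=\langle h,h^{-1}gh\rangle .$$

Hence it carries $\widetilde\delta$, $\widetilde\rho$ and $\widetilde{\varphi_\sigma}$ to the additive maps for $\mathbb Z[G]$ and $N$. By Lemma 1.1 and Corollary 2.2 over $\mathbb Z$, the identities

$$\widetilde\rho\,\widetilde\rho(f)=1,\qquad\widetilde\rho\,\widetilde{\varphi_\sigma}(f)=\widetilde{\varphi_\sigma}\,\widetilde\delta(f)$$

hold after applying the hat, for every $D$.

To remove the hat in degree $m$, take $D=H^{\otimes m}$ and $\pi_i=\varepsilon^{\otimes i-1}\otimes\mathrm{Id}\otimes\varepsilon^{\otimes m-i}$. Then $\langle\pi_1,\dots,\pi_m\rangle=\mathrm{Id}$, so every cochain $f'$ of degree $m$ equals $\widehat{f'}(\pi_1,\dots,\pi_m)$.

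Finally, if $f$ is normalized, so is $\widehat f$ for every $D$. The converse follows by taking $D=H^{\otimes n-1}$ and evaluating on $(\pi_1,\dots,\pi_{i-1},1_G,\pi_i,\dots,\pi_{n-1})$. The normalized statement is therefore a consequence of Corollary 2.1. $\square$

### 3.2 The case of a 3-cocycle.

Let $\omega\in\mathrm{Reg}(H^{\otimes3},\mathbb K)$ be a normalized 3-cocycle. By Theorem 3.1, $\widetilde{\varphi_\sigma}(\omega)=(\omega,\gamma,\theta,\omega)$ is a normalized 3-cocycle for $\widetilde\rho$. For $x,y,z\in G$, with $x^y=y^{-1}xy$, its middle components are given by

$$\widehat\gamma(x,y;z)=\frac{\widehat\omega(x,y,z)\,\widehat\omega(z,x^z,y^z)}{\widehat\omega(x,z,y^z)},\qquad\widehat\theta(z;x,y)=\frac{\widehat\omega(z,x,y)\,\widehat\omega(x,y,z^{xy})}{\widehat\omega(x,z^x,y)} .$$

These are the maps with which R. Dijkgraaf, V. Pasquier and P. Roche [6], and D. Bulacu and F. Panaite [3], deform the Drinfeld double, as observed in [14, Theorem 4.3]. The passage from such a cocycle to a quasi-Hopf algebra [14, Theorem 4.2] does not involve shuffles, and we do not reprove it.

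## References

[1] J. Baez, *Hochschild homology in a braided tensor category*, Trans. Amer. Math. Soc. 344 (1994), 885–906.

[2] G. Brumfiel, J. Morgan, *Explicit acyclic models and (co)chain operations*, arXiv:2310.03729.

[3] D. Bulacu, F. Panaite, *A generalization of the quasi-Hopf algebra $D^\omega(G)$*, Comm. Algebra 26 (1998), 4125–4141.

[4] A. Čap, H. Schichl, J. Vanžura, *On twisted tensor products of algebras*, Comm. Algebra 23 (1995), 4701–4735.

[5] H. Cartan, S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

[6] R. Dijkgraaf, V. Pasquier, P. Roche, *Quasi Hopf algebras, group cohomology and orbifold models*, Nuclear Phys. B Proc. Suppl. 18B (1990), 60–72.

[7] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, I*, Ann. of Math. 58 (1953), 55–106.

[8] J.A. Guccione, J.J. Guccione, *Hochschild homology of twisted tensor products*, K-Theory 18 (1999), 363–400.

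[9] J.A. Guccione, J.J. Guccione, *Hochschild (co)homology of Hopf crossed products*, arXiv:math/0104075.

[10] G. Hochschild, J.-P. Serre, *Cohomology of group extensions*, Trans. Amer. Math. Soc. 74 (1953), 110–134.

[11] T. Kadeishvili, *$A_\infty$-algebra structure in cohomology and its applications*, arXiv:2307.10300.

[12] S. Mac Lane, *Homology*, Springer, 1963.

[13] A. Mundey, A. Sims, *Homology and twisted $C^*$-algebras for self-similar actions and Zappa-Szép products*, arXiv:2311.09600.

[14] C. Ospel, *Cohomological properties of the quantum shuffle product and application to the construction of quasi-Hopf algebras*, arXiv:math/0112141.

[15] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998), 399–416.

[16] A.V. Shepler, S. Witherspoon, *Twisted tensor products: Alexander-Whitney and Eilenberg-Zilber maps*, arXiv:2411.04102.

[17] M. Sweedler, *Cohomology of algebras over Hopf algebras*, Trans. Amer. Math. Soc. 133 (1968), 205–239.
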